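\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\fS}{\mathfrak S}
\newcommand{\sft}{\mathsf t}
\newcommand{\rin}{\rho_{\rm in}}
\newcommand{\op}{{\rm op}}
\newcommand{\dbl}{d_{\rm BL}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\diag}{diag}

\title[The classical limit of the Wigner--Poisson--Fokker--Planck system]{Uniform estimates for the Wigner--Poisson--Fokker--Planck system and the classical limit of pure states}
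\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We establish bounds for the three-dimensional Wigner--Poisson--Fokker--Planck system that are uniform in Planck's constant, for large data, on any bounded time interval, and for either sign of the Coulomb interaction. From them we obtain convergence to the Vlasov--Poisson--Fokker--Planck system, in trace norm and at an algebraic rate. The initial state may be pure: a bounded position density and enough momentum moments suffice. In particular, the limit holds for WKB data past the formation of caustics.
\end{abstract}

\maketitle

\section{Introduction}

We study the Wigner--Poisson--Fokker--Planck system
\begin{equation}\label{e.wpfp}
(\partial_t+v\cdot\nabla_x)W+\Theta_\hbar[V]W=\beta\nabla_v\cdot(vW)+D(t):\nabla^2_{x,v}W,
\qquad V=\frac{\sigma}{4\pi|x|}*n,
\end{equation}
in $(0,T)\times\R^3\times\R^3$, and its behavior as $\hbar\to0$. The unknown $W$ is the Wigner function of a density operator $\rho$, and $n$ is the position density of $\rho$. The term $\Theta_\hbar[V]W$ is the Wigner function of $\frac i\hbar[V,\rho]$. The interaction is repulsive for $\sigma=1$ and attractive for $\sigma=-1$. Without its right hand side, \eqref{e.wpfp} is the Hartree, or Schr\"odinger--Poisson, equation. The right hand side describes friction and decoherence caused by an environment \cite{CL,JZ,Dio}, and the full system is a standard model for electrons coupled to a phonon bath.

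For fixed $\hbar$, the Cauchy problem is well understood \cite{ALMS,CLN,AS,ADM}. It was observed in that literature (see, e.g., \cite[Section~2]{AS}) that the formal limit of \eqref{e.wpfp} is the Vlasov--Poisson--Fokker--Planck system
\begin{equation}\label{e.vpfp}
(\partial_t+v\cdot\nabla_x)f+E_f\cdot\nabla_vf=\nabla_v\cdot\big(\beta vf+a(t)\nabla_vf\big),
\qquad E_f=\frac{\sigma x}{4\pi|x|^3}*n_f,
\end{equation}
where $n_f=\int f\,dv$. The estimates on which the Cauchy theory rests degenerate as $\hbar\to0$, and to our knowledge this limit has remained unproved in three dimensions.

The main difficulty concerns pure states. For the Hartree equation, Lions and Paul \cite{LP} and Markowich and Mauser \cite{MM} derived the Vlasov--Poisson system under the assumption $\tr\rho^2\lesssim\hbar^3$. This forces $\rho$ to be a mixture of a number of wave functions at least of order $\hbar^{-3}$. For a single wave function the limit is in general only a measure on phase space, and it is unclear how to multiply it by its own Coulomb field; see \cite{Mau}. Physically, one expects the environment to restore classical behavior whether or not the initial state is pure \cite{JZ,ZP}.

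We prove that it does. Our hypothesis is a non-concentration condition on the data, which follows from bounds on the position and momentum distributions alone. We require neither smallness nor any particular form of the wave function. The diffusion may act only in $v$, and its coefficients need only be measurable in time. It may be arbitrarily weak, but its strength is kept fixed as $\hbar\to0$, so we make no claim about the Hartree equation itself.

The precise statements follow. Notation is collected in Section~\ref{s.notation}.

\subsection{Estimates uniform in Planck's constant}

Let $\hbar\in(0,1]$, and let $a(t)$ and $D(t)$ be measurable, real symmetric matrices of size $3$ and $6$. We assume that, for some $\Lambda\geq1$ and all $t\ge0$,
\begin{equation}\label{e.coef1}
0\le\beta\le\Lambda,\qquad \Lambda^{-1}\Id\le a(t)\le\Lambda\Id,
\end{equation}
and, with $D_0=\diag(0,a)$ and $J=\left(\begin{smallmatrix}0&\Id\\-\Id&0\end{smallmatrix}\right)$,
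\begin{equation}\label{e.coef2}
|D(t)-D_0(t)|\le\Lambda\hbar^2,
\qquad
D(t)+\frac{i\hbar\beta}{4}J\ge\Lambda^{-1}\diag(0,\Id).
\end{equation}
The simplest example is pure decoherence: $\beta=0$ and $D=D_0$. If the blocks of $D$ are scalar, the last inequality asks that $(D_{vv}-\Lambda^{-1})D_{xx}-D_{xv}^2\ge\hbar^2\beta^2/16$, with both factors nonnegative. This is the usual Lindblad condition \cite{ALMS,AS} with a little room to spare.

For a state $\rho$, let $\nu_\tau[\rho]$ be the probability distribution of the observable $x+\tau p$, where $p=-i\hbar\nabla$. This is the position density after free flight for a time $\tau$. Given $K>0$ and $b\in[0,1/2)$, we call $\rho$ \emph{$(K,b)$-admissible} if $\tr(|p|^2\rho)\le K$ and
\begin{equation}\label{e.adm}
\nu_\tau[\rho](B_r(y))\le K\tau^{-b}r^2
\qquad\text{for all }\tau\in(0,1],\ r\ge\tau^{3/2},\ y\in\R^3.
\end{equation}
The same definition, with $v$ in place of $p$, applies to probability measures on $\R^6$. When $b=1/2$, the inequality in \eqref{e.adm} is invariant under the scaling of \eqref{e.vpfp} with $\beta=0$. Thus $b<1/2$ is the full subcritical range. We set
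\begin{equation}\label{e.exponents}
\eps=\frac{1-2b}{8},\qquad \alpha=2+\eps,\qquad \omega=b+\frac{3\eps}2=\frac12-\frac{5\eps}{2}.
\end{equation}

The first theorem, proved in Section~\ref{s.uniform}, controls the field $E=-\nabla V$ independently of $\hbar$.

\begin{Theorem}\label{t.uniform}
Fix $T,K>0$ and $b\in[0,1/2)$, and assume \eqref{e.coef1}--\eqref{e.coef2}. There are $C,\hbar_0>0$, depending only on $\Lambda$, $T$, $K$, and $b$, with the following property. If $\hbar\le\hbar_0$ and $\rin$ is a $(K,b)$-admissible state, then \eqref{e.wpfp} has a unique solution $\rho$ on $[0,T]$ with initial data $\rin$, and, for $t\in(0,T]$,
\[
\tr(|p|^2\rho(t))\le C,\qquad
\|n(t)\|_{\cM^{\alpha}}+\|E(t)\|_{C^\eps}\le Ct^{-\omega},\qquad
\|\rho(t)\|_\op\le C\hbar^3t^{-6}.
\]
If $\sigma=1$, or if $D_{xx}\equiv0$, one may take $\hbar_0=1$.
\end{Theorem}

Here $\cM^\alpha$ is a Morrey norm. The last bound says that, at any positive time, a pure state has become as mixed as the states of \cite{LP,MM} are assumed to be.

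\subsubsection{Strategy of the proof}

To bound the mass of a ball at time $t$, we follow the distribution of the predicted position $x+(t-s)p$ as $s$ increases to $t$. The noise blurs this prediction at the scale $(t-s)^{3/2}$, so only larger balls matter. The prediction changes through a commutator with $V$. Classically, this change is controlled by the field times the mass near the ball. The quantum commutator is nonlocal, and the Wigner function has no sign. Lemma~\ref{l.commutator} uses the positivity of $\rho$ as an operator to show that the nonlocal part is summable if the mass of balls grows like $r^\alpha$ and $E\in C^{\alpha-2}$. This is precisely the regularity that Poisson's equation returns, and the estimate closes for a short time.

During that time the operator norm of $\rho$ falls to $O(\hbar^3)$. Afterwards the energy controls $E$ in $L^{15/4}$. A second form of the commutator estimate, which is sublinear in the Morrey norm, then carries the bound to any later time.

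\subsubsection{Examples of admissible data}

The following is proved in Appendix~\ref{a.data}.

\begin{Proposition}\label{p.data}
Let $\rho$ be a state with position density $n$ and with $\tr(|p|^m\rho)\le K_0$ for some $m>2$. Suppose that one of the following holds:
\begin{enumerate}
\item[(i)] $n(B_r(y))\le K_0r^\gamma$ for all balls, where $\gamma\in(0,3]$ and $\frac1\gamma+\frac1m<\frac25$;
\item[(ii)] $\|\rho\|_\op\le K_0\hbar^3$ and $m>15/4$.
\end{enumerate}
Then $\rho$ is $(K,b)$-admissible, with $K$ and $b<1/2$ depending only on $K_0$, $m$, and $\gamma$.
\end{Proposition}

For instance, (i) applies when $n$ is bounded and $m>15$.

\subsubsection{Comparison with classical estimates}

Bouchut \cite{Bou} proved global regularity for \eqref{e.vpfp}, with constant $a$, by expanding around the free Fokker--Planck kernel. He built on work of Lions and Perthame \cite{LPe}, and our $L^{15/4}$ estimate is an operator version of their use of H\"older's inequality along free trajectories. Measure data in Morrey spaces were considered for \eqref{e.vpfp} by Carrillo and Soler \cite{CS}. That the free kernel keeps its usual scaling when $a$ is only measurable in time is shown in \cite{BP} and \cite[Section~2.1]{HW}. Lemma~\ref{l.free} is the version of this fact that we need for operators.

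\subsection{The classical limit}

We compare states and densities through the Husimi transform $\cH$ and the Toeplitz quantization $\cT$. Let $P_{t,s}$ be the solution operator of \eqref{e.vpfp} without the force term. A \emph{solution of \eqref{e.vpfp} with data $\mu$} is a measurable family of probability densities $f(t)$, $t\in(0,T]$, such that
\begin{equation}\label{e.tame}
\big\||x|^{-2}*n_f(t)\big\|_{L^\infty}\le A\,t^{-\omega'}\qquad\text{for some }A>0\text{ and }\omega'\in[0,1/2),
\end{equation}
and such that the residual
\begin{equation}\label{e.residual}
\cR[f,\mu](t):=f(t)-P_{t,0}\mu+\int_0^tP_{t,s}\nabla_v\cdot(E_ff)(s)\,ds
\end{equation}
vanishes. The second theorem is proved in Section~\ref{s.limit}.

\begin{Theorem}\label{t.limit}
In the setting of Theorem~\ref{t.uniform}, let $\mu$ be a $(K,b)$-admissible probability measure. Then \eqref{e.vpfp} has a unique solution $f$ with data $\mu$, and, for $t\in(0,T]$,
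\[
\|\rho(t)-\cT f(t)\|_{\fS^1}+\|\cH\rho(t)-f(t)\|_{L^1}
\le\frac{C}{\sqrt t}\Big(\hbar^{\eps/4}+\dbl(\cH\rin,\mu)^{1/3}\Big).
\]
The constant depends only on $\Lambda$, $T$, $K$, and $b$.
\end{Theorem}

The distance $\dbl$ metrizes narrow convergence. Weak convergence of the data thus gives strong convergence at positive times. After replacing $K$ by $K+2$, one may always choose $\mu=\cH\rin$, and then the last term vanishes. For pure states we obtain the following.

\begin{Corollary}\label{c.pure}
Fix $\Lambda$, $\beta$, $a$, and $\sigma$, and assume \eqref{e.coef1}--\eqref{e.coef2} for each $\hbar$. Let $\psi_\hbar$ be unit vectors in $L^2(\R^3)$ with
\[
\sup_\hbar\big(\|\psi_\hbar\|_{L^\infty}+\|(\hbar\nabla)^8\psi_\hbar\|_{L^2}\big)<\infty,
\]
whose Husimi transforms converge narrowly to $\mu$ as $\hbar\to0$. Let $\rho_\hbar$ solve \eqref{e.wpfp} with data $|\psi_\hbar\rangle\langle\psi_\hbar|$. Then \eqref{e.vpfp} has a unique global solution $f$ with data $\mu$ and, for every $t>0$,
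\[
\|\rho_\hbar(t)-\cT f(t)\|_{\fS^1}\to0\qquad\text{and}\qquad\|W_{\rho_\hbar(t)}-f(t)\|_{L^2}\to0.
\]
\end{Corollary}

This applies to $\psi_\hbar=\psi_0e^{iS/\hbar}$ with $\psi_0\in C_c^\infty$ and $S$ real and smooth. In that case $\mu=|\psi_0(x)|^2\delta(v-\nabla S(x))$. There is no restriction on $t$.

\subsubsection{Strategy of the proof}

By Theorem~\ref{t.uniform}, $\cH\rho$ solves \eqref{e.vpfp} up to a small residual. The $L^1$ distance between two approximate solutions obeys a Volterra inequality with kernel $(t-s)^{-1/2}s^{-\omega}$, which is harmless because $\omega<1/2$. Finally, a modulus of continuity of $\rho(t)$ under phase space translations lets us pass from $\cH\rho$ back to $\rho$.

\subsubsection{Related work}

For the Coulomb Hartree equation, the results of \cite{LP,MM} have been made quantitative for mixed states with additional bounds or regularity \cite{Laf,LS,CLS}; see also \cite{BEH}. Our use of an $L^1$ stability estimate to reach the trace norm is in the spirit of Lafleche and Saffirio \cite{LS}. For pure states, Zhang, Zheng, and Mauser \cite{ZZM} obtained weak solutions of the Vlasov--Poisson system in one dimension. In three dimensions, WKB data are treated in \cite{Zha,AC} on time intervals where the associated Euler--Poisson flow is smooth.

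For open systems, the quantum--classical correspondence has been established by Hern\'andez, Ranard, and Riedel \cite{HRR} and by Galkowski and Zworski \cite{GZ}. Smith \cite{Smi} extended it to diffusion acting only in velocity. Unlike ours, these results allow the diffusion to vanish and the time to grow as $\hbar\to0$. They concern linear equations with a prescribed, regular Hamiltonian. In \eqref{e.wpfp} the potential is generated by the solution, and proving any uniform regularity for it is the main task.

\subsection{Two questions}

We have not optimized the exponent $\eps/4$. The formal error in \eqref{e.wpfp} is of order $\hbar^2$, and it is natural to ask whether this is the true rate for smooth WKB data with real amplitude. We also do not know whether, in the repulsive case, a bound on the energy alone gives uniform estimates at positive times. Such a bound is supercritical for the scaling behind \eqref{e.adm}.

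\subsection{Notation and function spaces}\label{s.notation}

\subsubsection{Operators and phase space}

We write $z=(x,v)$, $\zeta=(k,\eta)$, and $h=2\pi\hbar$. A state is a nonnegative operator on $L^2(\R^3)$ of trace one. The Schatten classes are $\fS^q$, with $\|\cdot\|_{\fS^\infty}=\|\cdot\|_\op$. Their semiclassical norms are
\[
\|A\|_{\cL^q}=h^{-3/q'}\|A\|_{\fS^q},\qquad \tfrac1q+\tfrac1{q'}=1.
\]
For $A\in\fS^1$, let $\hat A(\zeta)=\tr(Ae^{-i(k\cdot x+\eta\cdot p)})$. The Wigner function $W_A$ has Fourier transform $\hat A$, and $\|W_A\|_{L^2}=\|A\|_{\cL^2}$. The measure $\nu_\tau[A]$ has Fourier transform $\hat A(k,\tau k)$. We set $\cC_VA=-\frac i\hbar[V,A]$.

For $z_0=(x_0,v_0)$, let $U_{z_0}\psi(x)=e^{iv_0\cdot x/\hbar}\psi(x-x_0)$ and $\sft_{z_0}A=U_{z_0}AU_{z_0}^*$. This translates $W_A$ by $z_0$. Convolution with a finite measure $g$ on $\R^6$ acts on operators by $A\mapsto\int\sft_zA\,g(dz)$, as in \cite{Wer}. Heat semigroups applied to operators are understood in this way. We recall Moyal's identity
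\begin{equation}\label{e.moyal}
\int|\langle\psi_1,U_z\psi_2\rangle|^2\,dz=h^3\|\psi_1\|_{L^2}^2\|\psi_2\|_{L^2}^2.
\end{equation}
With $\varphi(x)=(\pi\hbar)^{-3/4}e^{-|x|^2/2\hbar}$ and $\varphi_z=U_z\varphi$, define
\[
\cH A(z)=h^{-3}\langle\varphi_z,A\varphi_z\rangle,\qquad \cT\mu=\int|\varphi_z\rangle\langle\varphi_z|\,\mu(dz).
\]
Both maps are contractions between $\cL^q$ and $L^q$. They satisfy $\cH A=e^{\hbar\Delta_z/4}W_A$ and $W_{\cT\mu}=e^{\hbar\Delta_z/4}\mu$. In particular, each preserves \eqref{e.adm} and increases the second velocity moment by $3\hbar/2$.

\subsubsection{Solutions}

Let $Lz=(v,-\beta v)$ and $\theta(\tau)=\int_0^\tau e^{-\beta u}du$, so that
\[
S_\tau z:=e^{\tau L}z=(x+\theta(\tau)v,e^{-\beta\tau}v).
\]
We write $D[\zeta]=\zeta\cdot D\zeta$. The solution operator $\cP_{t,s}$ of \eqref{e.wpfp} without the potential is given by
\begin{equation}\label{e.free}
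\widehat{\cP_{t,s}A}(\zeta)=\exp\Big(-\int_s^tD(u)[S_{t-u}^T\zeta]\,du\Big)\hat A(S_{t-s}^T\zeta).
\end{equation}
The same formula with $D_0$ defines $P_{t,s}$ on measures. Let $\cE$ be the space of self-adjoint $A$ with $\|A\|_\cE=\|\langle p\rangle A\langle p\rangle\|_{\fS^1}<\infty$, where $\langle p\rangle=(1+|p|^2)^{1/2}$. A solution of \eqref{e.wpfp} is a function $\rho\in C([0,T];\cE)$ such that
\begin{equation}\label{e.duhamel}
\rho(t)=\cP_{t,t_0}\rho(t_0)+\int_{t_0}^t\cP_{t,s}\,\cC_{V(s)}\rho(s)\,ds\qquad\text{for }0\le t_0\le t\le T.
\end{equation}

\subsubsection{Other notation}

For a nonnegative measure $n$ on $\R^3$, let $\|n\|_{\cM^\alpha}=\sup_{y,r}r^{-\alpha}n(B_r(y))$. We write $\|E\|_{C^\eps}=\|E\|_{L^\infty}+[E]_\eps$ and
\[
\dbl(\mu_1,\mu_2)=\sup\Big\{\int\phi\,d(\mu_1-\mu_2):\|\phi\|_{L^\infty}+\|\nabla\phi\|_{L^\infty}\le1\Big\}.
\]
We fix a smooth radial cutoff $0\le\chi\le1$ that equals one on $B_{1/2}$ and is supported in $B_1$. Unless we say otherwise, constants in $\lesssim$ and $\approx$ depend only on $\Lambda$, $T$, $K$, and $b$. We assume without loss of generality that $T\ge1$. Note that $\theta(\tau)\approx\tau$ on $[0,T]$.

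\section{The uniform estimates}\label{s.uniform}

This section contains the proof of Theorem~\ref{t.uniform}. We first describe the smoothing of the free evolution. We then estimate the mass of balls in terms of the field, and finally close the nonlinear estimate.

\subsection{The first step: smoothing by the free evolution}

\begin{Lemma}\label{l.free}
Let $0\le s<t\le T$ and $\tau=t-s$. The map $\cP_{t,s}$ preserves positivity and the trace, and its norm on $\cL^q$ is at most $e^{3\beta\tau/q'}$. Moreover, there is $c>0$, depending only on $\Lambda$ and $T$, such that
\begin{equation}\label{e.factor}
\cP_{t,s}=\cP'_{t,s}\,G_\tau\,e^{c\tau\Delta_v},\qquad G_\tau:=e^{c\tau^3\Delta_x+c\tau\Delta_v}.
\end{equation}
Here $\cP'_{t,s}$ has the properties just listed, and $\sft_z\cP'_{t,s}=\cP'_{t,s}\sft_{S_{-\tau}z}$. The analogous statements hold for $P_{t,s}$ on measures and on $L^q$.
\end{Lemma}

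\begin{proof}
We use the following description of Gaussian channels \cite{DVV,HoW}. Let $S$ be a real matrix and $\Sigma$ a real symmetric matrix with
\begin{equation}\label{e.channel}
\Sigma+\frac{i\hbar}4(J-SJS^T)\ge0.
\end{equation}
Then $\widehat{\cQ_{S,\Sigma}A}(\zeta)=e^{-\Sigma[\zeta]}\hat A(S^T\zeta)$ defines a completely positive, trace preserving map. In particular, it is a contraction on $\fS^1$.

If $S$ is invertible, the complex conjugate of \eqref{e.channel} shows that $(S^{-1},S^{-1}\Sigma S^{-T})$ also satisfies \eqref{e.channel}. By Plancherel's identity,
\[
\tr(X\,\cQ_{S,\Sigma}A)=|\det S|^{-1}\tr(A\,\cQ_{S^{-1},S^{-1}\Sigma S^{-T}}X)\qquad\text{for }A,X\in\fS^1.
\]
Hence $\|\cQ_{S,\Sigma}A\|_\op\le|\det S|^{-1}\|A\|_\op$. By interpolation, the norm on $\cL^q$ is at most $|\det S|^{-1/q'}$.

Now $\cP_{t,s}=\cQ_{S_\tau,\Sigma}$ with $\Sigma=\int_s^tS_{t-u}D(u)S_{t-u}^Tdu$, and $\det S_\tau=e^{-3\beta\tau}$. Since $S_uJS_u^T=e^{-\beta u}J$, assumption \eqref{e.coef2} gives
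\[
\Sigma+\frac{i\hbar}4(J-S_\tau JS_\tau^T)=\int_s^tS_{t-u}\Big(D(u)+\frac{i\hbar\beta}4J\Big)S_{t-u}^T\,du\ge\Lambda^{-1}S_\tau\Sigma_\tau S_\tau^T,
\]
where $\Sigma_\tau=\int_0^\tau S_{-u}\diag(0,\Id)S_{-u}^Tdu$. The substitution $w=\theta(u)$ yields
\[
\Sigma_\tau[\zeta]=\int_0^\tau e^{2\beta u}|\eta-\theta(u)k|^2du\ge\int_0^{\theta(\tau)}|\eta-wk|^2dw\gtrsim\tau^3|k|^2+\tau|\eta|^2.
\]
Thus \eqref{e.channel} holds for $(S_\tau,\Sigma)$. For small $c$ it also holds for $(S_\tau,\Sigma')$, where $\Sigma'=\Sigma-S_\tau\diag(c\tau^3\Id,2c\tau\Id)S_\tau^T$. We take $\cP'_{t,s}=\cQ_{S_\tau,\Sigma'}$, and the two identities are read off from the Fourier transform.

For $P_{t,s}$, the same computation with $\hbar=0$ gives $\Sigma'\ge0$. Then $P'_{t,s}$ is the push-forward by $S_\tau$ followed by convolution with a probability measure.
\end{proof}

In \eqref{e.factor}, the last factor absorbs the commutator with $V$ and the middle one improves integrability.

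\begin{Lemma}\label{l.smoothing}
Let $A\in\fS^1$, $V\in W^{1,\infty}$, $\lambda>0$, and $1\le q\le\tilde q\le\infty$. Then
\[
\|e^{\lambda\Delta_v}\cC_VA\|_{\cL^q}\lesssim\lambda^{-1/2}\|\nabla V\|_{L^\infty}\|A\|_{\cL^q}
\qquad\text{and}\qquad
\|G_\tau A\|_{\cL^{\tilde q}}\lesssim\tau^{-6(1/q-1/\tilde q)}\|A\|_{\cL^q}.
\]
\end{Lemma}

\begin{proof}
Let $\delta=\hbar/\sqrt\lambda$. The map $e^{\lambda\Delta_v}$ multiplies integral kernels by
\[
e^{-|x-x'|^2/\delta^2}=\int\phi_y(x)\phi_y(x')\,dy,\qquad \phi_y(x)=c_0\delta^{-3/2}e^{-2|x-y|^2/\delta^2},
\]
for a numerical constant $c_0$. With $\tilde\phi_y=(V-V(y))\phi_y$, it follows that
\[
e^{\lambda\Delta_v}[V,A]=\int(\tilde\phi_yA\phi_y-\phi_yA\tilde\phi_y)\,dy.
\]
For a unit vector $\psi$ we have $\int\|\phi_y\psi\|^2dy=1$ and $\int\|\tilde\phi_y\psi\|^2dy\lesssim\delta^2\|\nabla V\|_{L^\infty}^2$. The Cauchy--Schwarz inequality gives the first estimate for $q=\infty$, by testing against unit vectors. It also gives it for $q=1$, by decomposing $A$ into operators of rank one. Interpolation gives the other values of $q$.

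The map $G_\tau$ is a contraction on every $\cL^q$. Its convolution kernel is bounded by $C\tau^{-6}$. Applying \eqref{e.moyal} to operators of rank one, we find $\|G_\tau A\|_\op\lesssim h^3\tau^{-6}\|A\|_{\fS^1}$. The second estimate follows by interpolation.
\end{proof}

We also need the Cauchy theory at fixed $\hbar$. For constant coefficients and $\sigma=1$ it is due to Arnold and Sparber \cite{AS}. A proof in our setting is given in Appendix~\ref{a.cauchy}. Write $M_2(t)=\tr(|p|^2\rho(t))$. Let $\iota=0$ if $\sigma=1$ or $D_{xx}\equiv0$, and let $\iota=1$ otherwise.

\begin{Lemma}\label{l.cauchy}
For each state $\rin\in\cE$, there is a unique maximal solution on an interval $[0,T_*)$. If $T_*<\infty$, then $M_2$ is unbounded on that interval. Each $\rho(t)$ is a state, $V$ is continuous in time with values in $W^{1,\infty}$, and
\begin{equation}\label{e.opnorm}
\|\rho(t)\|_\op\le e^{3\beta(t-s)}\|\rho(s)\|_\op\qquad\text{for }s\le t.
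\end{equation}
The functions $M_2$ and $\|E\|_{L^2}^2$ are locally absolutely continuous. With $C$ depending only on $\Lambda$,
\begin{equation}\label{e.energy}
M_2'\le C+2\|E\|_{L^\infty}M_2^{1/2},
\qquad
\big(M_2+\sigma\|E\|_{L^2}^2\big)'\le C+C\iota\hbar^2\|n\|_{L^2}^2.
\end{equation}
\end{Lemma}

\subsection{The second step: the mass of balls}

The next lemma is the central estimate of the paper. We defer its proof to Section~\ref{s.commutator}. Let $g(\xi)=e^{-|\xi|^2/4}$.

\begin{Lemma}\label{l.commutator}
Let $\rho$ be a state, $V\in W^{1,\infty}$ be real, $\vartheta,r>0$, and $y\in\R^3$. Suppose that $\nu_\vartheta[\rho](B_R(y))\le\Phi R^\alpha$ for all $R\ge r$, and set
\[
I=r^{-\alpha}\Big|\tr\Big(g\Big(\frac{x+\vartheta p-y}{r}\Big)\cC_V\rho\Big)\Big|.
\]
Then, with constants depending only on $\eps\in(0,1/8]$,
\begin{align}
I&\lesssim\frac\vartheta r\Big(\|\nabla V\|_{L^\infty}+\Big(\frac{\hbar\vartheta}r\Big)^\eps[\nabla V]_\eps\Big)\Phi,\label{e.comm1}\\
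I&\lesssim\frac\vartheta r\Big(\frac{r^{3-\alpha}}{\vartheta^3}\|\rho\|_{\cL^\infty}\Big)^{4/15}\|\nabla V\|_{L^{15/4}}\,\Phi^{11/15}.\label{e.comm2}
\end{align}
\end{Lemma}

It allows us to compare the true density with the one predicted by free flight.

\begin{Proposition}\label{p.morrey}
Let $\rho$ be as in Lemma~\ref{l.cauchy}, and let $0\le t_0<t<T_*$ with $t-t_0\le1$. Set $\vartheta_0=\theta(t-t_0)$ and
\[
\Phi_0=\sup\big\{r^{-\alpha}\nu_{\vartheta_0}[\rho(t_0)](B_r(y)):y\in\R^3,\ r\ge\vartheta_0^{3/2}\big\}.
\]
Then
\begin{align}
\|n(t)\|_{\cM^\alpha}&\lesssim\Phi_0\exp\Big(C\int_{t_0}^t(t-s)^{-\frac{1+\eps}2}\|E(s)\|_{C^\eps}\,ds\Big),\label{e.morrey1}\\
\|n(t)\|_{\cM^\alpha}&\lesssim\Phi_0+\sup_{s\in[t_0,t]}\|\rho(s)\|_{\cL^\infty}\|E(s)\|_{L^{15/4}}^{15/4}.\label{e.morrey2}
\end{align}
\end{Proposition}

\begin{proof}
For $s\in[t_0,t]$, define
\[
\lambda_s=\Lambda^{-1}\int_0^{t-s}\theta(w)^2dw\approx(t-s)^3,\qquad
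\Phi(s)=\sup_{\lambda>\lambda_s}\lambda^{\frac{3-\alpha}2}\big\|e^{\lambda\Delta}\nu_{\theta(t-s)}[\rho(s)]\big\|_{L^\infty}.
\]
Because the measure $\nu_{\theta(t-s)}[\rho(s)]$ is nonnegative,
\begin{equation}\label{e.Phi}
\Phi(s)\approx\sup\big\{r^{-\alpha}\nu_{\theta(t-s)}[\rho(s)](B_r(y)):y\in\R^3,\ r>\sqrt{\lambda_s}\big\}.
\end{equation}
In particular, $\Phi(t)\approx\|n(t)\|_{\cM^\alpha}$ and $\Phi(t_0)\lesssim\Phi_0$. The function $\Phi$ is lower semicontinuous. It is locally bounded on $[t_0,t)$, since $\Phi(s)\lesssim\lambda_s^{-\alpha/2}$.

Let $t_0\le u\le s\le t$ and $A\in\fS^1$. We have $S_\tau^T(k,0)=(k,\theta(\tau)k)$. By \eqref{e.free}, the Fourier transform of $\nu_{\theta(t-s)}[\cP_{s,u}A]$ is therefore that of $\nu_{\theta(t-u)}[A]$ multiplied by
\[
\exp\Big(-\int_u^sD(w)\big[(k,\theta(t-w)k)\big]\,dw\Big).
\]
The real part of \eqref{e.coef2} shows that the integral is at least $(\lambda_u-\lambda_s)|k|^2$. The excess is a nonnegative quadratic form, so it corresponds to convolution with a probability measure. Hence, for $\lambda>\lambda_s$ and $r^2=\lambda+\lambda_u-\lambda_s$,
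\begin{equation}\label{e.transport}
\begin{split}
\lambda^{\frac{3-\alpha}2}\big\|e^{\lambda\Delta}\nu_{\theta(t-s)}[\cP_{s,u}A]\big\|_{L^\infty}
&\le r^{3-\alpha}\big\|e^{r^2\Delta}\nu_{\theta(t-u)}[A]\big\|_{L^\infty}\\
&=(4\pi)^{-\frac32}\sup_y r^{-\alpha}\Big|\tr\Big(g\Big(\frac{x+\theta(t-u)p-y}r\Big)A\Big)\Big|.
\end{split}
\end{equation}

We apply \eqref{e.transport} to each term of \eqref{e.duhamel}, written between the times $t_0$ and $s$. Since $r^2>\lambda_u$, the first term contributes at most $\Phi(t_0)$. For the integrand we use Lemma~\ref{l.commutator}, whose hypothesis holds with $\Phi\approx\Phi(u)$ by \eqref{e.Phi}. Here $\vartheta=\theta(t-u)\approx t-u$ and $r\gtrsim(t-u)^{3/2}$, and the right hand sides of \eqref{e.comm1}--\eqref{e.comm2} decrease in $r$. Let $Z$ denote the supremum in \eqref{e.morrey2}. We obtain, for all $s\in[t_0,t]$,
\begin{align*}
\Phi(s)&\le\Phi(t_0)+C\int_{t_0}^s(t-u)^{-\frac{1+\eps}2}\|E(u)\|_{C^\eps}\Phi(u)\,du,\\
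\Phi(s)&\le\Phi(t_0)+CZ^{4/15}\int_{t_0}^s(t-u)^{-\frac9{10}-\frac{2\eps}5}\Phi(u)^{11/15}\,du.
\end{align*}

For $s<t$, Gronwall's lemma applies to the first inequality. In the second, $\frac9{10}+\frac{2\eps}5\le\frac{19}{20}$, so Young's inequality gives $\sup_{[t_0,s]}\Phi\lesssim\Phi(t_0)+Z$. Inserting these bounds into the two inequalities at $s=t$ proves \eqref{e.morrey1} and \eqref{e.morrey2}.
\end{proof}

\subsubsection{Proof of Lemma~\ref{l.commutator}: the commutator and the local mass}\label{s.commutator}

\begin{proof}
{\bf Step one: normalization.} Conjugation by $e^{i|x-y|^2/(2\hbar\vartheta)}$ turns $x+\vartheta p-y$ into $-i\hbar\vartheta\nabla$ and leaves $V$ unchanged. We then dilate by $\delta=\hbar\vartheta/r$, and keep the name $\rho$ for the resulting unitarily equivalent state. With $U(x)=V(\delta x)/\delta$, we have
\[
I=\frac\vartheta r\,r^{-\alpha}\big|\tr\big(\rho\,[U,g(-i\nabla)]\big)\big|.
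\]
For $j\ge0$, let $\Pi_j$ be the projection onto frequencies $|\xi|\le2^{j+1}$. The hypothesis gives $\tr(\Pi_j\rho)\lesssim\Phi r^\alpha2^{\alpha j}$.

Let $q\in\{15/4,\infty\}$. Writing $\Pi_l\rho\Pi_j=(\Pi_l\rho^{1/2})(\rho^{1/2}\Pi_j)$ and using H\"older's inequality, we get
\begin{equation}\label{e.blocks}
\|\Pi_l\rho\Pi_j\|_{\fS^{q'}}
\le\|\Pi_l\rho\Pi_l\|_{\fS^{q'}}^{1/2}\|\Pi_j\rho\Pi_j\|_{\fS^{q'}}^{1/2}
\lesssim\|\rho\|_\op^{1/q}(\Phi r^\alpha)^{1/q'}2^{\frac{\alpha(j+l)}{2q'}}.
\end{equation}

\smallskip
{\bf Step two: decomposition in frequency.} Let $\chi_j=\chi(2^{-j}\cdot)$ for $j\geq0$, and let $\chi_{-1}=0$. Set
\[
g_l=(\chi_l-\chi_{l-1})g,\qquad \Gamma_l=g_l(-i\nabla),\qquad U^{\le j}=\chi_j(-i\nabla)U,\qquad U^j=U^{\le j}-U^{\le j-1}.
\]
As $U$ is bounded and Lipschitz, the series
\[
[U,g(-i\nabla)]=\sum_{l\ge0}\Big([U^{\le l},\Gamma_l]+\sum_{j>l}(U^j\Gamma_l-\Gamma_lU^j)\Big)
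\]
converges in operator norm. The Fourier supports show that $[U^{\le l},\Gamma_l]=\Pi_l[U^{\le l},\Gamma_l]\Pi_l$ and $U^j\Gamma_l=\Pi_jU^j\Gamma_l\Pi_l$. The operator $\Gamma_lU^j$ is the adjoint of $U^j\Gamma_l$. We claim that
\begin{equation}\label{e.pieces}
\|U^j\Gamma_l\|_{\fS^q}\lesssim2^{-10l}\|U^j\|_{L^q},\qquad
\|[U^{\le l},\Gamma_l]\|_{\fS^q}\lesssim2^{-10l}\|\nabla U\|_{L^q}.
\end{equation}

Every Schwartz seminorm of $g_l$ is $O(2^{-10l})$. The first bound therefore follows from the Kato--Seiler--Simon inequality $\|F_1(x)F_2(-i\nabla)\|_{\fS^q}\le\|F_1\|_{L^q}\|F_2\|_{L^q}$, valid for $q\ge2$ \cite[Theorem~4.1]{Sim}. For the second, note that the commutator has kernel
\[
\check g_l(x-x')\,(x-x')\cdot\int_0^1F(x'+w(x-x'))\,dw,\qquad F=\nabla U^{\le l}.
\]
This depends linearly on $F$. For any vector field $F$, the Hilbert--Schmidt norm is at most $\|x\check g_l\|_{L^2}\|F\|_{L^2}$. By Schur's test, the operator norm is at most $\|x\check g_l\|_{L^1}\|F\|_{L^\infty}$. Interpolation and the bound $\|\nabla U^{\le l}\|_{L^q}\lesssim\|\nabla U\|_{L^q}$ give \eqref{e.pieces}.

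\smallskip
{\bf Step three: summation.} Combining \eqref{e.blocks} with \eqref{e.pieces} and summing in $l$,
\[
\big|\tr\big(\rho\,[U,g(-i\nabla)]\big)\big|
\lesssim\|\rho\|_\op^{1/q}(\Phi r^\alpha)^{1/q'}\Big(\|\nabla U\|_{L^q}+\sum_{j\ge1}2^{\frac{\alpha j}{2q'}}\|U^j\|_{L^q}\Big).
\]
When $q=\infty$, we use $\|U^j\|_{L^\infty}\lesssim2^{-(1+\eps)j}[\nabla U]_\eps$. The series converges because $\alpha/2=1+\eps/2$. Since $[\nabla U]_\eps=\delta^\eps[\nabla V]_\eps$, we obtain \eqref{e.comm1}.

When $q=15/4$, we use $\|U^j\|_{L^q}\lesssim2^{-j}\|\nabla U\|_{L^q}$. The series converges because $\frac\alpha{2q'}\le\frac{17}8\cdot\frac{11}{30}<1$. Finally,
\[
\|\rho\|_\op^{1/q}\|\nabla U\|_{L^q}=\big(h^3\delta^{-3}\|\rho\|_{\cL^\infty}\big)^{1/q}\|\nabla V\|_{L^q},
\]
and $h/\delta=2\pi r/\vartheta$. This gives \eqref{e.comm2}.
\end{proof}

\subsection{The third step: closing the estimates}

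For a probability density $n$ with field $E$, we have
\begin{equation}\label{e.field}
\big\||x|^{-2}*n\big\|_{L^\infty}+\|E\|_{C^\eps}\lesssim1+\|n\|_{\cM^\alpha}.
\end{equation}
Indeed, summing over dyadic annuli and using $\alpha=2+\eps<3$,
\[
\int_{|x-y|<R}\frac{n(y)\,dy}{|x-y|^2}+R\int_{|x-y|\geq R}\frac{n(y)\,dy}{|x-y|^3}\lesssim R^\eps\|n\|_{\cM^\alpha}.
\]
The choice $R=1$ and the bound on the total mass give the $L^\infty$ estimates. The choice $R\approx|x-x'|$ bounds $|E(x)-E(x')|$.

We also use the Lieb--Thirring inequality $\int n^{5/3}\lesssim\|\rho\|_\op^{2/3}\tr(-\Delta\rho)$ \cite[Chapter~4]{LSe}. Together with the Hardy--Littlewood--Sobolev inequality, it gives
\begin{equation}\label{e.LT}
\|E\|_{L^{15/4}}\lesssim\|n\|_{L^{5/3}}\lesssim\|\rho\|_{\cL^\infty}^{2/5}M_2^{3/5},
\qquad
\|E\|_{L^2}^2\lesssim\|n\|_{L^{6/5}}^2\le\|n\|_{L^{5/3}}^{5/6}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t.uniform}]
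Let $\rho$ be the maximal solution from Lemma~\ref{l.cauchy}.

\smallskip
{\bf Step 1: the initial layer.} We apply Proposition~\ref{p.morrey} with $t_0=0$ and $t<\min\{1,T_*\}$. By \eqref{e.adm},
\[
\Phi_0\le K\theta(t)^{-b-3\eps/2}\lesssim t^{-\omega}.
\]
First use \eqref{e.morrey2} with the trivial bound $\|\rho\|_{\cL^\infty}\le h^{-3}$. In view of \eqref{e.field} and \eqref{e.LT}, the function $t^\omega\|E(t)\|_{C^\eps}$ is bounded on $(0,t']$ for each $t'<\min\{1,T_*\}$, by a constant that may depend on $\hbar$ and $t'$. Since $\frac{1+\eps}2+\omega=1-2\eps$, it follows that
\[
X(t):=\int_0^t(t-s)^{-\frac{1+\eps}2}\|E(s)\|_{C^\eps}\,ds
\]
is continuous and tends to zero as $t\to0$.

Suppose that $X\le1$ on $(0,t]$. Then \eqref{e.morrey1} and \eqref{e.field} give, now uniformly in $\hbar$,
\begin{equation}\label{e.layer}
\|n(s)\|_{\cM^\alpha}+\|E(s)\|_{C^\eps}\lesssim s^{-\omega}
\end{equation}
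for $s\le t$. Hence $X(t)\le C_1t^{2\eps}$. Fix $t_1\in(0,1)$ with $C_1t_1^{2\eps}\le1/2$. By continuity, \eqref{e.layer} holds for all $s\le t_1$ with $s<T_*$. The first inequality in \eqref{e.energy} gives $M_2\lesssim1$ at those times. Consequently $T_*>t_1$.

\smallskip
{\bf Step 2: the operator norm.} Fix $t\le t_1$. For $j=0,\dots,13$, let
\[
\frac1{q_j}=1-\frac j{13},\qquad s_j=\frac t2+\frac{jt}{26},\qquad Y_j=\sup_{s\in[s_j,t]}\|\rho(s)\|_{\cL^{q_j}}.
\]
For $s\in[s_{j+1},t]$, we use \eqref{e.duhamel} starting from $s_j$. Lemmas~\ref{l.free} and \ref{l.smoothing}, together with \eqref{e.layer}, yield
\[
\|\rho(s)\|_{\cL^{q_{j+1}}}\lesssim\Big(t^{-\frac6{13}}+t^{-\omega}\int_{s_j}^s(s-u)^{-\frac12-\frac6{13}}du\Big)Y_j\lesssim t^{-\frac6{13}}Y_j.
\]
Since $Y_0=1$, we conclude that $\|\rho(t)\|_{\cL^\infty}\lesssim t^{-6}$. By \eqref{e.opnorm}, $\|\rho\|_{\cL^\infty}\lesssim1$ on $[t_1/2,T]\cap[0,T_*)$.

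\smallskip
{\bf Step 3: the energy.} On this last interval, \eqref{e.LT} gives $\|E\|_{L^2}^2\lesssim M_2^{1/2}$. Hence, for a suitable constant $C_2$,
\[
H:=C_2+M_2+\sigma\|E\|_{L^2}^2\approx1+M_2.
\]
Sobolev's inequality, applied to the eigenfunctions of $\rho$, gives $\|n\|_{L^3}\lesssim\hbar^{-2}M_2$. Therefore
\[
\hbar^2\|n\|_{L^2}^2\le\hbar^2\|n\|_{L^{5/3}}^{5/4}\|n\|_{L^3}^{3/4}\lesssim\hbar^{1/2}M_2^{3/2}.
\]
By \eqref{e.energy}, $H'\le C+C\iota\hbar^{1/2}H^{3/2}$, and $H(t_1/2)\lesssim1$ by Step 1. If $\iota=0$, or if $\hbar$ is small enough, it follows that $H\lesssim1$ on $[t_1/2,T]\cap[0,T_*)$. Thus $T_*>T$ and $M_2\lesssim1$ on $[0,T]$.

\smallskip
{\bf Step 4: later times.} For $t\in[t_1,T]$, apply \eqref{e.morrey2} with $t_0=t-t_1/2$. The total mass is one, so $\Phi_0\le\theta(t_1/2)^{-3\alpha/2}\lesssim1$. The other term is bounded by Steps 2 and 3 and \eqref{e.LT}. Hence $\|n(t)\|_{\cM^\alpha}\lesssim1$, and \eqref{e.field} finishes the proof.
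\end{proof}

\section{The classical limit: Theorem~\ref{t.limit}}\label{s.limit}

We first record some consequences of \eqref{e.factor} for the classical evolution. With $\tau=t-s$,
\begin{equation}\label{e.classical}
\|P_{t,s}\nabla_v\cdot F\|_{L^1}\lesssim\tau^{-1/2}\|F\|_{L^1},\qquad
\|P_{t,s}\nabla_z^2F\|_{L^1}\lesssim\tau^{-3}\|F\|_{L^1}.
\end{equation}
Also, $G_t$ maps $L^\infty$ to $W^{1,\infty}$ with norm $O(t^{-3/2})$. For probability measures $\mu_1$ and $\mu_2$, duality then gives
\begin{equation}\label{e.data}
\|P_{t,0}(\mu_1-\mu_2)\|_{L^1}\lesssim\min\{1,t^{-3/2}\dbl(\mu_1,\mu_2)\}\le t^{-1/2}\dbl(\mu_1,\mu_2)^{1/3}.
\end{equation}

The proof of Theorem~\ref{t.limit} rests on the following consistency estimate, which is established in Section~\ref{s.consistency}.

\begin{Proposition}\label{p.consistency}
In the setting of Theorem~\ref{t.uniform}, the function $u=\cH\rho$ satisfies \eqref{e.tame} with $\omega'=\omega$ and $A\lesssim1$. Moreover,
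\[
\sup_{t\in(0,T]}\|\cR[u,\cH\rin](t)\|_{L^1}\lesssim\hbar^{\eps/4}.
\]
\end{Proposition}

We combine it with two lemmas, whose proofs are in Section~\ref{s.technical}.

\begin{Lemma}\label{l.stability}
Let $f_1$ and $f_2$ be measurable families of probability densities that satisfy \eqref{e.tame}, and let $\mu_1$ and $\mu_2$ be probability measures. Suppose that $\|\cR[f_i,\mu_i](t)\|_{L^1}\le\kappa$ for $i=1,2$ and $t\in(0,T]$. Then
\[
\|f_1(t)-f_2(t)\|_{L^1}\le Ct^{-1/2}\big(\kappa+\dbl(\mu_1,\mu_2)^{1/3}\big),
\]
where $C$ depends only on $\Lambda$, $T$, $A$, and $\omega'$.
\end{Lemma}

\begin{Lemma}\label{l.translation}
In the setting of Theorem~\ref{t.uniform}, $\|\rho(t)-\cT\cH\rho(t)\|_{\fS^1}\lesssim\hbar^{\eps/2}t^{-1/2}$.
\end{Lemma}

We will also use a bound on the force term. Write $E_{f_1}f_1-E_{f_2}f_2=E_{f_1}(f_1-f_2)+(E_{f_1}-E_{f_2})f_2$, and apply Fubini's theorem to the second summand. If $f_1$ and $f_2$ satisfy \eqref{e.tame}, this gives
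\begin{equation}\label{e.bilinear}
\|(E_{f_1}f_1-E_{f_2}f_2)(s)\|_{L^1}\le As^{-\omega'}\|(f_1-f_2)(s)\|_{L^1}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t.limit}]
Uniqueness of $f$ is Lemma~\ref{l.stability} with $\kappa=0$ and $\mu_1=\mu_2$.

To construct $f$, we solve an auxiliary quantum problem for each small value $\hbar'$ of Planck's constant. We take the data $\cT\mu$, which is $(K+2,b)$-admissible, and the matrix $D=\diag(\Lambda\beta^2\hbar'^2\Id/8,\,a)$. This matrix satisfies \eqref{e.coef2} with $2\Lambda^3$ in place of $\Lambda$. Let $u_{\hbar'}$ be the Husimi transform of the solution. Its initial value is $e^{\hbar'\Delta_z/2}\mu$, which tends to $\mu$ in $\dbl$.

By Proposition~\ref{p.consistency} and Lemma~\ref{l.stability}, the family $u_{\hbar'}$ is Cauchy as $\hbar'\to0$ in the norm $\sup_tt^{1/2}\|\cdot\|_{L^1}$. Its limit $f$ satisfies \eqref{e.tame} with $\omega'=\omega$ and $A\lesssim1$, by Fatou's lemma. The bounds \eqref{e.classical}, \eqref{e.data}, and \eqref{e.bilinear} let us pass to the limit in \eqref{e.residual}, so $\cR[f,\mu]=0$. Theorem~\ref{t.uniform} also gives
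\begin{equation}\label{e.fbound}
\|f(t)\|_{L^\infty}\lesssim t^{-6}.
\end{equation}

We return to the given solution $\rho$. Lemma~\ref{l.stability}, applied to $\cH\rho$ and $f$, yields the stated bound on $\|\cH\rho(t)-f(t)\|_{L^1}$. Since
\[
\|\rho(t)-\cT f(t)\|_{\fS^1}\le\|\rho(t)-\cT\cH\rho(t)\|_{\fS^1}+\|\cH\rho(t)-f(t)\|_{L^1},
\]
the trace norm bound follows from Lemma~\ref{l.translation}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.pure}]
By Proposition~\ref{p.data} with $\gamma=3$ and $m=16$, the data are admissible with constants independent of $\hbar$. So are their Husimi transforms. So is $\mu$, because second moments and masses of open sets are lower semicontinuous under narrow convergence. Theorem~\ref{t.limit} applies for every $T$ and gives the convergence in trace norm. Finally,
\[
\|W_{\rho_\hbar(t)}-e^{\hbar\Delta_z/4}f(t)\|_{L^2}^2\le\|\rho_\hbar(t)-\cT f(t)\|_{\cL^1}\|\rho_\hbar(t)-\cT f(t)\|_{\cL^\infty}.
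\]
The last factor is bounded by Theorem~\ref{t.uniform} and \eqref{e.fbound}, and $e^{\hbar\Delta_z/4}f(t)\to f(t)$ in $L^2$.
\end{proof}

\subsection{The equation for the Husimi transform: proof of Proposition~\ref{p.consistency}}\label{s.consistency}

\begin{proof}
We have $n_u=e^{\hbar\Delta/4}n$ and $E_u=e^{\hbar\Delta/4}E$. Thus \eqref{e.tame} follows from Theorem~\ref{t.uniform} and \eqref{e.field}, and
\begin{equation}\label{e.Eu}
\|E-E_u\|_{L^\infty}\lesssim\hbar^{\eps/2}[E]_\eps.
\end{equation}

\smallskip
{\bf Step 1: a formula for the residual.} Fix $t$ and $\zeta$, and let $\zeta_s=S_{t-s}^T\zeta$. By \eqref{e.free} and \eqref{e.duhamel}, the function $s\mapsto\hat\rho(s,\zeta_s)$ is absolutely continuous. Its derivative is $-D(s)[\zeta_s]\hat\rho(s,\zeta_s)+\widehat{\cC_V\rho}(s,\zeta_s)$. Since $\hat u=e^{-\hbar|\zeta|^2/4}\hat\rho$ and $\frac d{ds}\zeta_s=-L^T\zeta_s$, we find
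\[
\frac d{ds}\hat u(s,\zeta_s)=-(D_0+D_1)(s)[\zeta_s]\,\hat u(s,\zeta_s)+\widehat{\cH\cC_V\rho}(s,\zeta_s),
\]
where $D_1=D-D_0-\frac\hbar4(L+L^T)$ satisfies $|D_1|\lesssim\hbar$. Variation of constants gives
\begin{equation}\label{e.R}
\cR[u,\cH\rin](t)=\int_0^tP_{t,s}\Big(D_1:\nabla_z^2u+\cH\cC_V\rho+\nabla_v\cdot(E_uu)\Big)(s)\,ds.
\end{equation}

\smallskip
{\bf Step 2: weighted Husimi transforms.} At a fixed time, and for a function $w(x,y,y')$, set
\[
u[w](x,v)=h^{-3}\iint w(x,y,y')\,\rho(y,y')\,\varphi(y-x)\varphi(y'-x)\,e^{-iv\cdot(y-y')/\hbar}\,dy\,dy'.
\]
Then $u=u[1]$, and
\begin{equation}\label{e.rules}
\nabla_vu[w]=u\Big[-\frac i\hbar(y-y')w\Big],\qquad \cH\cC_V\rho=u\Big[-\frac i\hbar\big(V(y)-V(y')\big)\Big].
\end{equation}
Suppose that $w=w_1(x,y)w_2(x,y')$ with $|w_1|\le|y-x|^{j_1}$ and $|w_2|\le|y'-x|^{j_2}$. We expand $\rho$ in eigenfunctions, apply the Cauchy--Schwarz inequality in $(x,v)$, and use Plancherel's identity in $v$. This gives
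\begin{equation}\label{e.weights}
\|u[w]\|_{L^1}\le\big\||x|^{j_1}\varphi\big\|_{L^2}\big\||x|^{j_2}\varphi\big\|_{L^2}\lesssim\hbar^{(j_1+j_2)/2}.
\end{equation}

Each second derivative of $u$ has the form $u[w]$, where $w$ is a constant times $\hbar^{-1}$ plus $\hbar^{-2}$ times a quadratic form in $(y-x,y'-x)$. Hence $\|\nabla_z^2u\|_{L^1}\lesssim\hbar^{-1}$. Combining this with \eqref{e.classical}, the first term of \eqref{e.R} has $L^1$ norm at most
\[
C\int_0^t\min\{1,\hbar(t-s)^{-3}\}\,ds\lesssim\hbar^{1/3}.
\]

\smallskip
{\bf Step 3: the potential term.} Let $\ell=\hbar^{1/4}$. Split $V=V_1+V_2$ with $V_1=e^{\ell^2\Delta}V$, so that
\[
\|\nabla V_2\|_{L^\infty}+\ell\|\nabla^2V_1\|_{L^\infty}+\ell^2\|\nabla^3V_1\|_{L^\infty}\lesssim\ell^\eps[E]_\eps.
\]
Taylor's formula at $x$ gives
\[
V_1(y)-V_1(y')=(y-y')\cdot\Big(\nabla V_1(x)+\frac12\nabla^2V_1(x)(y+y'-2x)\Big)+e(x,y)-e(x,y'),
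\]
with $|e(x,y)|\lesssim\|\nabla^3V_1\|_{L^\infty}|y-x|^3$. By \eqref{e.rules} and \eqref{e.weights},
\[
\cH\cC_{V_1}\rho-\nabla_v\cdot(u\nabla V_1)=\nabla_v\cdot F_1+F_2,
\]
where
\[
\|F_1\|_{L^1}+\|F_2\|_{L^1}\lesssim\hbar^{1/2}\big(\|\nabla^2V_1\|_{L^\infty}+\|\nabla^3V_1\|_{L^\infty}\big)\lesssim\ell^\eps[E]_\eps.
\]

For $V_2$ no cancellation is needed. The map $\cH$ commutes with $e^{c\tau\Delta_v}$, where $\tau=t-s$. Thus \eqref{e.factor} and Lemma~\ref{l.smoothing} give
\[
\|P_{t,s}\cH\cC_{V_2}\rho\|_{L^1}\le\|e^{c\tau\Delta_v}\cC_{V_2}\rho\|_{\fS^1}\lesssim\tau^{-1/2}\ell^\eps[E]_\eps.
\]
The term $P_{t,s}\nabla_v\cdot(u\nabla V_2)$ obeys the same bound, by \eqref{e.classical}. Adding these estimates and using \eqref{e.Eu} and Theorem~\ref{t.uniform}, we arrive at
\[
\big\|P_{t,s}\big(\cH\cC_V\rho+\nabla_v\cdot(E_uu)\big)(s)\big\|_{L^1}\lesssim\hbar^{\eps/4}(t-s)^{-1/2}s^{-\omega}.
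\]
Since $\omega<1/2$, the integral over $s\in(0,t)$ is $O(\hbar^{\eps/4})$.
\end{proof}

\subsection{Proofs of the auxiliary lemmas}\label{s.technical}

\begin{proof}[Proof of Lemma~\ref{l.stability}]
Constants in this proof depend on $\Lambda$, $T$, $A$, and $\omega'$. Let $y(t)=\|f_1(t)-f_2(t)\|_{L^1}\le2$ and $\kappa_1=\kappa+\dbl(\mu_1,\mu_2)^{1/3}$. Subtracting the two versions of \eqref{e.residual} and using \eqref{e.classical}, \eqref{e.data}, and \eqref{e.bilinear}, we get
\[
y(t)\le Ct^{-1/2}\kappa_1+C\int_0^t(t-s)^{-1/2}s^{-\omega'}y(s)\,ds.
\]
For $N\geq1$, let $Y=\sup_{t\le T}t^{1/2}e^{-Nt}y(t)$, which is finite. Set $\delta=\frac12(\frac12-\omega')\in(0,\frac14]$. Since $e^{-N(t-s)}\le(N(t-s))^{-\delta}$,
\[
Y\le C\kappa_1+CN^{-\delta}Y\sup_{t\le T}t^{1/2}\int_0^t(t-s)^{-\frac12-\delta}s^{-\frac12-\omega'}ds
\le C\kappa_1+CN^{-\delta}T^\delta Y.
\]
We choose $N$ large enough to absorb the last term.
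\end{proof}

\begin{proof}[Proof of Lemma~\ref{l.translation}]
Translating the kernel of $G_\tau$ by $z$ changes it in $L^1$ by at most $C\min\{1,|z|\tau^{-3/2}\}$. By Lemma~\ref{l.free}, it follows that
\[
\|(\sft_z-1)\cP_{t,s}A\|_{\fS^1}\lesssim|z|^\eps\tau^{-3\eps/2}\|e^{c\tau\Delta_v}A\|_{\fS^1},\qquad\tau=t-s.
\]
Using this in \eqref{e.duhamel}, along with Lemma~\ref{l.smoothing} and Theorem~\ref{t.uniform}, we obtain
\[
\|\sft_z\rho(t)-\rho(t)\|_{\fS^1}\lesssim|z|^\eps\Big(t^{-\frac{3\eps}2}+\int_0^t(t-s)^{-\frac{1+3\eps}2}s^{-\omega}ds\Big)\lesssim|z|^\eps t^{-1/2}.
\]
Since $\cT\cH=e^{\hbar\Delta_z/2}$, the claim follows by averaging in $z$ against a Gaussian of covariance $\hbar\Id$.
\end{proof}

\appendix

\section{The Cauchy problem at fixed Planck constant}\label{a.cauchy}

\begin{proof}[Proof of Lemma~\ref{l.cauchy}]
We work in the energy space, as in \cite{AS}.

\smallskip
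{\bf Step one: local existence.} For nonnegative $A\in\cE$, formula \eqref{e.free} with $k=0$ gives
\begin{equation}\label{e.moment}
\tr(|p|^2\cP_{t,s}A)=e^{-2\beta(t-s)}\tr(|p|^2A)+2\tr A\int_s^te^{-2\beta(t-u)}\tr D_{vv}(u)\,du.
\end{equation}
Every $A\in\cE$ is a difference of two nonnegative elements whose norms add up to $\|A\|_\cE$. Hence $\cP_{t,s}$ is bounded on $\cE$, and \eqref{e.moment} holds on all of $\cE$.

By Plancherel's identity, $\cP_{t,s}A$ is continuous in $(t,s)$ with values in $\fS^2$. For $A\ge0$, the nonnegative operators $\langle p\rangle(\cP_{t,s}A)\langle p\rangle$ are therefore weakly continuous. Their trace is continuous by \eqref{e.moment}. For nonnegative operators, these two properties imply continuity in $\fS^1$ \cite[Chapter~2]{Sim}. Thus $\cP_{t,s}$ is a strongly continuous evolution family on $\cE$.

Let $V_A$ be the potential generated by $A\in\cE$. Hardy's inequality gives $\|V_A\|_{W^{1,\infty}}\le C_\hbar\|A\|_\cE$, and functions in $W^{1,\infty}$ are bounded multipliers on $H^1$. So $(A,A')\mapsto\cC_{V_A}A'$ is a bounded bilinear map on $\cE$. The contraction mapping principle yields a unique maximal solution, whose norm in $\cE$ is unbounded if $T_*<\infty$.

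\smallskip
{\bf Step two: positivity and the operator norm.} Regard $V$ as given, so that \eqref{e.duhamel} is a linear equation in $\fS^1$. Replace $\cC_V$ by the map
\[
A\mapsto N\big(e^{-iV/(N\hbar)}Ae^{iV/(N\hbar)}-A\big).
\]
As $N\to\infty$, these maps converge to $\cC_V$ in the norm of operators on $\fS^1$, locally uniformly in time. The corresponding solutions therefore converge to $\rho$. By the Dyson series, the modified evolution is an average of compositions of free evolutions and unitary conjugations. The conjugations occur at the times of a Poisson process of rate $N$. By Lemma~\ref{l.free}, each such composition preserves states and satisfies \eqref{e.opnorm}. Both properties pass to the limit. In particular, $\|\rho\|_\cE=1+M_2$.

\smallskip
{\bf Step three: the energy.} Write $\rho=\sum_l|\psi_l\rangle\langle\psi_l|$, and let $j=\sum_l\operatorname{Re}(\bar\psi_l\,p\psi_l)$ be the current. A direct computation gives $\tr(|p|^2\cC_V\rho)=2\int E\cdot j$. By \eqref{e.duhamel} and \eqref{e.moment},
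\begin{equation}\label{e.kinetic}
M_2'=-2\beta M_2+2\tr D_{vv}+2\int E\cdot j.
\end{equation}
As $\|j\|_{L^1}\le M_2^{1/2}$, the first inequality in \eqref{e.energy} follows.

For $A\in\cE$, the function $\hat A$ is $C^1$ in $\eta$, with derivative bounded by $C\|A\|_\cE$. Moreover, $\nabla_\eta\hat\rho(k,0)=-i\hat\jmath(k)$ and $\widehat{\cC_V\rho}(k,0)=0$. Evaluate the Fourier transform of \eqref{e.duhamel} at $(k,0)$. The integral term is $O((t-t_0)^2)$, so $\hat n(\cdot,k)$ is locally Lipschitz and
\[
\partial_t\hat n=-ik\cdot\hat\jmath-D_{xx}[k]\,\hat n.
\]
By Sobolev's inequality, $n$ is locally bounded in time in $L^1\cap L^3$, and $j$ in $L^{3/2}$. Hence $\hat n\in L^2\cap L^\infty$, $\hat n/|k|\in L^{3/2}$, and $\hat\jmath\in L^3$, with locally uniform bounds. We may thus multiply by $\overline{\hat n}/|k|^2$ and integrate, to find
\[
\sigma\frac d{dt}\|E\|_{L^2}^2=-2\int E\cdot j-\frac{2\sigma}{(2\pi)^3}\int\frac{D_{xx}[k]}{|k|^2}|\hat n|^2\,dk.
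\]
By \eqref{e.coef2}, $0\le D_{xx}\le\Lambda\hbar^2\Id$. Adding \eqref{e.kinetic} gives the second inequality in \eqref{e.energy}.
\end{proof}

\section{Sufficient conditions for admissibility}\label{a.data}

\begin{proof}[Proof of Proposition~\ref{p.data}]
Constants here depend on $K_0$, $m$, and $\gamma$. The bound on $\tr(|p|^2\rho)$ is clear, and \eqref{e.adm} is trivial for $r\ge1$. So let $\tau^{3/2}\le r\le1$.

Write $\rho=\sum_l|\psi_l\rangle\langle\psi_l|$ and $\Psi=(\psi_l)_l\in L^2(\R^3;\ell^2)$. Then $n=|\Psi|^2$ and $\nu_\tau[\rho]=|e^{-i\tau|p|^2/2\hbar}\Psi|^2$. For $R>0$, let $Q=e^{-i\tau|p|^2/2\hbar}\chi(p/R)$. By Chebyshev's inequality,
\begin{equation}\label{e.split}
\nu_\tau[\rho](B_r(y))\lesssim\|Q\Psi\|_{L^2(B_r(y))}^2+R^{-m}.
\end{equation}

Consider case (i). Set $\delta=\hbar/R$ and $\lambda=\tau R^2/\hbar$, so that $\delta\lambda=\tau R$. The operator $Q$ is convolution with $\delta^{-3}k_\lambda(\cdot/\delta)$, where
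\[
k_\lambda(x)=(2\pi)^{-3}\int e^{i(x\cdot\xi-\lambda|\xi|^2/2)}\chi(\xi)\,d\xi.
\]
If $|x|\ge2\lambda$, the gradient of the phase has length at least $|x|/2$ on the support of $\chi$, and its Hessian is bounded by $|x|$. Integration by parts gives $|k_\lambda(x)|\lesssim(1+|x|)^{-4}$ there, uniformly in $\lambda$. Hence the restriction $k_{\rm far}$ of the kernel of $Q$ to $\{|x|\ge2\tau R\}$ satisfies $\|k_{\rm far}\|_{L^1}\lesssim1$.

Split $\Psi=\Psi_1+\Psi_2$, where $\Psi_1$ is the restriction of $\Psi$ to $B_{r+2\tau R}(y)$. Since $Q$ is a contraction, $\|Q\Psi_1\|_{L^2}^2\lesssim(r+\tau R)^\gamma$. On $B_r(y)$ we have
\[
|Q\Psi_2|^2\le(|k_{\rm far}|*|\Psi|)^2\lesssim|k_{\rm far}|*n,
\]
and the integral of the right hand side over $B_r(y)$ is $O(r^\gamma)$. Choose $R=\tau^{-\gamma/(\gamma+m)}$ in \eqref{e.split}. With $e=\gamma m/(\gamma+m)\in(5/2,3)$, we obtain
\[
\nu_\tau[\rho](B_r(y))\lesssim r^\gamma+\tau^e\lesssim\tau^{-(3-e)}r^2.
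\]
This is \eqref{e.adm} with $b=3-e<1/2$.

In case (ii), we have
\[
\|Q\Psi\|_{L^2(B_r(y))}^2\le\|\rho\|_\op\|\mathbf 1_{B_r(y)}Q\|_{\fS^2}^2\lesssim r^3R^3.
\]
Choosing $R=r^{-3/(m+3)}$ in \eqref{e.split} gives $\nu_\tau[\rho](B_r(y))\lesssim r^e$, now with $e=3m/(m+3)>5/3$. This implies \eqref{e.adm} with $b=\frac32\max\{2-e,0\}<1/2$.
\end{proof}

\end{document}
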